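\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of Jirak's Edgeworth expansion for volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jirak derived Edgeworth expansions for Garch and other volatility models from a general theorem on weakly dependent functions of i.i.d.\ innovations that satisfy a small ball condition. This note gives a short, self-contained proof of that theorem. Small frequencies are handled by a covariance identity, and all others by one application of the Cauchy--Schwarz inequality.
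\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a centred, strictly stationary sequence with three moments, and let $S_n=X_1+\dots+X_n$. Under weak dependence, the law of $S_n/\sqrt n$ typically differs from a Gaussian law by a term of order $n^{-1/2}$. The Edgeworth expansion identifies this term. It asserts that
\begin{equation}\label{eq:edge}
\sup_{x\in\R}\big|\P(S_n\le x\sqrt n)-\Psi_n(x)\big|=o(n^{-1/2}),
\end{equation}
where, with $\Phi$ and $\phi$ the standard normal distribution function and density,\footnote{This is the normalisation of \cite{JWZ}, on which the proof in \cite{J} is based. The factor $1/(6s_n^3)$ is missing from the corresponding display in the preprint version of \cite{J}. It is needed already for i.i.d.\ summands.}
\[
\Psi_n(x)=\Phi\Big(\frac{x}{s_n}\Big)+\frac{\kappa_n^3}{6s_n^3}\Big(1-\frac{x^2}{s_n^2}\Big)\phi\Big(\frac{x}{s_n}\Big),
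\qquad s_n^2=\frac{\E S_n^2}{n},\quad \kappa_n^3=\frac{\E S_n^3}{n^{3/2}}.
\]

For i.i.d.\ non-lattice summands, \eqref{eq:edge} is classical, see \cite[XVI.4]{Feller}. G\"otze and Hipp \cite{GH} treated geometrically mixing sequences under a conditional Cram\'er condition. Jirak, Wu and Zhao \cite{JWZ} allowed polynomial decay of dependence, and characterised \eqref{eq:edge} in terms of the characteristic function at large frequencies. With option pricing in view, Jirak \cite{J} then showed that a small ball condition and a non-lattice condition together imply \eqref{eq:edge}. He verified them for volatility models built from augmented Garch processes, iterated random functions, linear processes and Volterra processes. More recent work \cite{J26} obtains Berry--Esseen bounds of order $n^{-1/2}$ under much weaker dependence conditions.

The proof in \cite{J} treats frequencies bounded away from zero, using an approximation bound from \cite{J20}. For everything else it quotes the main estimate of \cite{JWZ}, whose proof is a long recursive argument. Our contribution is a direct proof that needs neither result. We split the frequencies of $\varphi_n(t)=\E e^{\ic tS_n}$ at about $n^{-1/2}\log n$, rather than at a constant. Below this point a crude error bound suffices, and it follows by applying a covariance identity three times. Above it, we resample about $\log^2 n$ well separated sets of innovations, each of which shrinks $|\varphi_n(t)|$ by a constant factor.

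The tools are known. Covariance identities of the type \eqref{eq:cov} appear in \cite{Ch,DH,Dung}. Iterating such an identity to produce cumulants is familiar from \cite{NP}, see also \cite{FL} for Edgeworth expansions by Stein's method. Deriving a differential equation for $\varphi_n$ is Tikhomirov's idea \cite{T}. Conditioning on separated blocks is used in \cite{GH,J}, and Lemma \ref{lem:window}(ii) is a symmetrised form of the small ball argument in \cite{J}.

Section \ref{sec:setup} states the theorem. Section \ref{sec:proof} proves it when the small ball and non-lattice conditions hold uniformly in time. This includes the time-homogeneous case, which is the one for which the proof in \cite{J} is written. The statement in \cite{J} does not ask for uniformity, and Section \ref{sec:nonunif} supplies the additional argument needed without it.

\section{Setup and main result}\label{sec:setup}

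We write $\|X\|_q=(\E|X|^q)^{1/q}$ and $\E_{\mathcal H}X=\E[X\mid\mathcal H]$, and use $\lesssim$ for an inequality up to a constant factor. Intervals of time indices consist of integers. Let $(\epsilon_k)_{k\in\Z}$ be i.i.d.\ with independent copy $(\epsilon_k')_{k\in\Z}$, and put
\[
\cE_k=\sigma(\epsilon_j,\ j\le k),\qquad \cG_l=\sigma(\epsilon_j,\ j\ge l;\ \epsilon_j',\ j\le l).
\]
Suppose that $X_k=g_k(\epsilon_k,\epsilon_{k-1},\dots)$ for measurable functions $g_k$. Dependence is measured by coupling, as in Wu \cite{Wu}:
\[
\vartheta^*_l(p)=\sup_{k\in\Z}\big\|X_k-g_k(\epsilon_k,\dots,\epsilon_{k-l+1},\epsilon'_{k-l},\epsilon'_{k-l-1},\dots)\big\|_p .
\]
The following two assumptions are those of \cite{J}.

\begin{assumption}\label{ass:A}
The sequence $(X_k)$ is stationary, and for some $p>3$:
\begin{itemize}
\item[(A1)] $\|X_0\|_p<\infty$ and $\E X_0=0$;
\item[(A2)] $\sum_{l\ge1}l^2\vartheta^*_l(p)<\infty$;
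\item[(A3)] $\sigma^2=\sum_{k\in\Z}\E X_0X_k>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:B}
For every $l\in\Z$:
\begin{itemize}
\item[(B1)] for each $\delta>0$ there are $\cG_l$-measurable variables $X_k^+$, $k\ge l$, such that the event $A_{l,\delta}=\big\{\sum_{k\ge l}\E_{\cG_l}|X_k-X_k^+|\le\delta\big\}$ has positive probability;
\item[(B2)] $\gamma_l(t)=\E\big|\E_{\cE_{l-1}}e^{\ic tX_l}\big|<1$ for each $t\ne0$.
\end{itemize}
\end{assumption}

We call Assumption \ref{ass:B} \emph{uniform} if $\inf_l\P(A_{l,\delta})>0$ for each $\delta>0$ and $\sup_l\gamma_l(t)<1$ for each $t\neq0$. If $g_k$ does not depend on $k$, this is automatic, since the variables $X_k^+$ for $l=0$ can be shifted to any other $l$.

\begin{theorem}[Jirak \cite{J}]\label{thm:main}
Under Assumptions \ref{ass:A} and \ref{ass:B}, the expansion \eqref{eq:edge} holds. Moreover, there are $b_n\to\infty$ and $\delta>0$ such that, for every $a>0$,
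\begin{equation}\label{eq:cf}
\sup_{t\in[a,b_n]}\big|\E e^{\ic tS_n}\big|\le C_a\,n^{-1/2-\delta}.
\end{equation}
\end{theorem}

In \cite{J}, the Wasserstein expansion and the results for specific volatility models are deduced from this theorem. We do not repeat those deductions.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that $p\le4$ and that $n$ is large. Implied constants never depend on $n$, $t$ or time indices. Write $S=S_n$, $v=\E S^2$ and $w=\E S^3$.

Let $(\tilde\epsilon_k)$ be a third independent copy of the innovations. For $W\subset\Z$ and a random variable $Y$, let $Y^W$ be obtained by exchanging $\epsilon_i$ and $\tilde\epsilon_i$ for all $i\in W$. This operation preserves joint laws. Put
\[
X_{k,r}=\E[X_k\mid\epsilon_i,\ k-r<i\le k],\qquad X_{k,0}=0.
\]
For $1\le l\le r$, conditional Jensen gives $\|X_k-X_{k,r}\|_p\le2\|X_k-X_{k,l}\|_p\le2\vartheta^*_l(p)$. Multiplying by $l^2$ and summing over $l\le r$, we get from (A1) and (A2)
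\begin{equation}\label{eq:approx}
\|X_k-X_{k,r}\|_p\lesssim(1+r)^{-3},\qquad r\ge0.
\end{equation}
Consequently,
\begin{equation}\label{eq:swap}
\|X_k^W-X_k^{W'}\|_p\lesssim(1+r)^{-3}\quad\text{if $W$ and $W'$ agree on $(k-r,k]$.}
\end{equation}
Also $|\E X_0X_k|=|\E X_0(X_k-X_{k,k})|\lesssim k^{-3}$ for $k\geq1$, so $v/n=s_n^2\to\sigma^2>0$.

\subsection{Small frequencies}

Regard the whole past as one coordinate: let $\omega_0=(\epsilon_i,\tilde\epsilon_i)_{i\le0}$ and $\omega_j=(\epsilon_j,\tilde\epsilon_j)$ for $1\le j\le n$. In this subsection all variables are functions of $\omega_0,\dots,\omega_n$, and sums run over $0,\dots,n$. Define
\begin{align*}
P_0Y&=\E_{\cE_0}Y-\E Y, & \Delta_0Y&=Y-Y^{(-\infty,0]},\\
P_jY&=\E_{\cE_j}Y-\E_{\cE_{j-1}}Y, & \Delta_jY&=Y-Y^{\{j\}},\qquad 1\le j\le n.
\end{align*}
If $F$ and $G$ lie in conjugate $L^q$ spaces and $G$ is $\cE_n$-measurable, then
\begin{equation}\label{eq:cov}
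\E[FG]=\E F\,\E G+\sum_j\E[P_jF\cdot\Delta_jG].
\end{equation}
Indeed, $\sum_jP_jF=\E_{\cE_n}F-\E F$. Moreover $\E[P_jF\,(G-\Delta_jG)]=0$, because $P_jF$ integrates to zero over $\epsilon_j$ (over $(\epsilon_i)_{i\le0}$ if $j=0$), on which $G-\Delta_jG$ does not depend.

To iterate \eqref{eq:cov}, we need to know that its terms stay localised. Say that a family $(Y_k)_{0\le k\le n}$ belongs to $\cL(q,\alpha)$ if, for all $k$ and all integers $r\ge0$, there is a function $Y_{k,r}$ of $(\omega_i)_{|i-k|<r}$ such that
\[
\|Y_k-Y_{k,r}\|_q\lesssim(1+r)^{-\alpha},\qquad Y_{k,0}=0.
\]
In particular $\|Y_k\|_q\lesssim1$. By \eqref{eq:approx}, $(0,X_1,\dots,X_n)\in\cL(p,3)$.

\begin{lemma}\label{lem:local}
Let $(Y_k)\in\cL(q,\alpha)$ with $q\ge1$ and $\alpha>0$, and let $L_j$ stand for either $P_j$ or $\Delta_j$.
\begin{itemize}
\item[(i)] If $(Z_k)\in\cL(q',\alpha)$ and $1/q''=1/q+1/q'\le1$, then $(Y_kZ_k)\in\cL(q'',\alpha)$.
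\item[(ii)] $\|L_jY_k\|_q\lesssim(1+|j-k|)^{-\alpha}$.
\item[(iii)] If $\alpha>1$, then $\big(L_j\sum_kY_k\big)_j\in\cL(q,\alpha-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the approximations $Y_{k,r}Z_{k,r}$ and H\"older's inequality. The operator $L_j$ has norm at most $2$ on $L^q$, annihilates variables that do not depend on $\omega_j$, and introduces no dependence on new coordinates. Thus $L_jY_{k,|j-k|}=0$, which gives (ii). For (iii), let $m=\lfloor r/2\rfloor$. The sum $\sum_{k:|k-j|<m}L_jY_{k,m}$ is a function of $(\omega_i)_{|i-j|<r}$. By (ii), its $L^q$ distance from $L_j\sum_kY_k$ is
\[
\lesssim m(1+m)^{-\alpha}+\sum_{i\ge m}(1+i)^{-\alpha}\lesssim(1+r)^{1-\alpha}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
Let $\psi_n(t)=\exp(-vt^2/2-\ic wt^3/6)$. Then $|w|\lesssim n$, and for all $t\in\R$
\[
|\varphi_n(t)-\psi_n(t)|\lesssim|t|^{p-2}\log n .
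\]
\end{proposition}

\begin{proof}
Put $d_j=\Delta_jS$ and
\[
U_1=\sum_jd_jP_jS,\qquad U_2=\sum_jd_j^2P_jS,\qquad U_3=\sum_jd_jP_jU_1,\qquad T=2U_3-U_2 .
\]
We apply Lemma \ref{lem:local} repeatedly. First, $(d_j)$ and $(P_jS)$ belong to $\cL(p,2)$. Hence the summands of $U_1$ belong to $\cL(p/2,2)$, and $(P_jU_1)\in\cL(p/2,1)$. So the summands of $T$ belong to $\cL(p/3,1)$. In particular $|\E T|\lesssim n$, and, using part (ii) for the last bound,
\begin{equation}\label{eq:norms}
\|d_j\|_p+\|P_jS\|_p+\|P_jU_1\|_{p/2}\lesssim1,\qquad\|P_jT\|_{p/3}\lesssim\log n .
\end{equation}
Next, use \eqref{eq:cov} with $(F,G)=(S,S)$, $(U_1,S)$ and $(S,S^2)$. Since $\Delta_j(S^2)=2Sd_j-d_j^2$, this gives
\[
v=\E U_1,\qquad\E[U_1S]=\E U_3,\qquad w=2\E[U_1S]-\E U_2=\E T .
\]

Now let $G=e^{\ic tS}$, so that $\Delta_jG=G\,(1-e^{-\ic td_j})$. As $3<p\le4$, we have for all real $x$
\[
1-e^{-\ic x}=\ic x+\tfrac12x^2+O(|x|^{p-1})=\ic x+O(|x|^{p-2})=O(|x|^{p-3}).
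\]
Apply \eqref{eq:cov} with $F=S$, $U_1$ and $T$, inserting the first, second and third of these expansions, respectively. By H\"older's inequality and \eqref{eq:norms},
\begin{align*}
\E[SG]&=\ic t\,\E[U_1G]+\tfrac12t^2\,\E[U_2G]+O(n|t|^{p-1}),\\
\E[U_1G]&=v\,\varphi_n(t)+\ic t\,\E[U_3G]+O(n|t|^{p-2}),\\
\E[TG]&=w\,\varphi_n(t)+O(n|t|^{p-3}\log n).
\end{align*}
Substitute the second line into the first, and then use the third. Since $\varphi_n'(t)=\ic\,\E[SG]$, we obtain
\[
\varphi_n'(t)=\big(-vt-\tfrac{\ic}{2}wt^2\big)\varphi_n(t)+O(n|t|^{p-1}\log n).
\]
The function $\psi_n$ solves this equation without the error term, and $\psi_n(0)=\varphi_n(0)$. Integrating $(\varphi_n/\psi_n)'$ therefore gives, for $t>0$,
\[
|\varphi_n(t)-\psi_n(t)|\lesssim n\log n\int_0^ts^{p-1}e^{-v(t^2-s^2)/2}\,ds\le\frac{n\log n}{v}\,t^{p-2}.
\]
Negative $t$ follow by conjugation.
\end{proof}

\subsection{Large frequencies}

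For a finite set $W\subset\Z$, let $\E_W$ integrate out $(\epsilon_i)_{i\in W}$. If $Y$ is a real function of $(\epsilon_i)_{i\in\Z}$, then $Y$ and $Y^W$ are i.i.d.\ given $(\epsilon_i)_{i\notin W}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
|\E e^{\ic tY}|^2\le\E\big|\E_We^{\ic tY}\big|^2=\E e^{\ic t(Y-Y^W)} .
\end{equation}
We measure the effect of resampling $W$ by
\[
\rho_n(W,t)=\E\cos t(S-S^W),\qquad\rho(W,t)=\E\cos tD_W,\qquad D_W=\sum_{k\in\Z}(X_k-X_k^W).
\]
The series converges in $L^p$ by \eqref{eq:swap}. Put $r_n=\lfloor n/\log^2n\rfloor$ and $\tau_n=r_n^{-1/2}$.

\begin{lemma}\label{lem:product}
\begin{itemize}
\item[(i)] If the finite sets $W_1,\dots,W_N$ are at mutual distance at least $2r$, then
\[
|\varphi_n(t)|\le\eta+\prod_{j=1}^N\big(\rho_n(W_j,t)+2\eta\big)^{1/2}\quad\text{for some }\eta\lesssim|t|\,nr^{-3}.
\]
\item[(ii)] Fix $b>0$ and $\rho_*\in(0,1)$, and let $n$ be large enough. If $|t|\le b$ and every interval of $r_n$ integers in $[1,n]$ contains a set $W$ with $\rho(W,t)\le\rho_*$, then $|\varphi_n(t)|\le1/n$.
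\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Y=\sum_{k=1}^nX_{k,r}$, $\eta=|t|\,\|S-Y\|_1$ and $W=\bigcup_jW_j$. The bound on $\eta$ follows from \eqref{eq:approx}. Each $X_{k,r}$ is affected by at most one $W_j$, so $Y-Y^W=\sum_j(Y-Y^{W_j})$. The $j$th term involves only indices at distance less than $r$ from $W_j$, so the terms are independent. By \eqref{eq:CS},
\[
|\E e^{\ic tY}|^2\le\prod_j\E e^{\ic t(Y-Y^{W_j})},
\]
and the $j$th factor lies between $0$ and $\rho_n(W_j,t)+2\eta$. Finally, $|\varphi_n(t)-\E e^{\ic tY}|\le\eta$.

(ii) Let $r=r_n$ and $N=\lfloor n/(3r)\rfloor\ge\frac14\log^2n$. For $j\le N$, choose $W_j\subset((3j-2)r,(3j-1)r]$ with $\rho(W_j,t)\le\rho_*$. By \eqref{eq:swap}, $\|S-S^{W_j}-D_{W_j}\|_1\lesssim r^{-2}$. Since $\eta\lesssim b\,n^{-2}\log^6n$, part (i) gives $|\varphi_n(t)|\le\eta+((1+\rho_*)/2)^{N/2}\le1/n$ for large $n$.
\end{proof}

It remains to find suitable sets $W$. For small $t$ an interval works, and otherwise a single point.

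\begin{lemma}\label{lem:window}
\begin{itemize}
\item[(i)] There are $a_0>0$ and $\rho_0\in(0,1)$ such that $\rho(W,t)\le\rho_0$ whenever $0<|t|\le a_0$ and $W$ is an interval of $\lceil t^{-2}\rceil$ integers.
\item[(ii)] For all $l$, $\delta$ and $t$, we have $1-\rho(\{l-1\},t)\ge\P(A_{l,\delta})\big(1-\gamma_{l-1}(t)-2\delta|t|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell=\lceil t^{-2}\rceil$, $W=(m,m+\ell]$ and $Z=\sum_{k\in W}(X_k-X_k^{\Z})$. Then $Z$ is the difference of two independent copies of $S_\ell$. By \eqref{eq:swap},
\[
\|D_W-Z\|_1\le\sum_{k\in W}\|X_k^{\Z}-X_k^W\|_1+\sum_{k>m+\ell}\|X_k-X_k^W\|_1\lesssim1 .
\]
Hence $\rho(W,t)\le|\varphi_\ell(t)|^2+O(|t|)$. By Proposition \ref{prop:small}, the right side tends to $e^{-\sigma^2}<1$ as $t\to0$.

(ii) Let $W=\{l-1\}$ and $A=A_{l,\delta}$. Write $D_W=D+R$, where $D=X_{l-1}-X_{l-1}^W$ and $R=\sum_{k\ge l}(X_k-X_k^W)$. The exchange at $W$ changes neither $A$ nor any $X_k^+$, so
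\[
\E[\mathbf 1_A|R|]\le2\sum_{k\ge l}\E\big[\mathbf 1_A|X_k-X_k^+|\big]\le2\delta\,\P(A).
\]
Moreover, $D$ is independent of $A$, and $\E\cos tD\le\gamma_{l-1}(t)$ by the equality in \eqref{eq:CS}. Now take expectations in $1-\cos tD_W\ge\mathbf 1_A(1-\cos tD-|tR|)$.
\end{proof}

\begin{proposition}\label{prop:large}
For every $b>0$ there is $n(b)$ such that $|\varphi_n(t)|\le n^{-3/5}$ whenever $n\ge n(b)$ and $\tau_n\le|t|\le b$.
\end{proposition}

\begin{proof}
If $\tau_n\le|t|\le a_0$, then $\lceil t^{-2}\rceil\le r_n$, and Lemmas \ref{lem:window}(i) and \ref{lem:product}(ii) apply. Now let $a_0\le|t|\le b$, and suppose that Assumption \ref{ass:B} is uniform (otherwise see Section \ref{sec:nonunif}). Each $\gamma_l$ is Lipschitz with constant $\E|X_0|$, hence so is $\sup_l\gamma_l$. Its maximum $\gamma_*$ over $a_0\le|t|\le b$ is therefore less than $1$. With $\delta=(1-\gamma_*)/(4b)$, Lemma \ref{lem:window}(ii) gives
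\[
1-\rho(\{k\},t)\ge\tfrac12(1-\gamma_*)\inf_l\P(A_{l,\delta})>0\quad\text{for all }k,
\]
and Lemma \ref{lem:product}(ii) applies again.
\end{proof}

\subsection{Conclusion}

We use Esseen's smoothing inequality in the following form \cite[XVI.3, Lemma 2]{Feller}. Let $F$ be a distribution function with mean zero and characteristic function $f$. Let $H$ be such that $F-H$ vanishes at $\pm\infty$ and $H'$ is bounded, with a continuously differentiable Fourier transform $h$ satisfying $h(0)=1$ and $h'(0)=0$. Then, for all $b>0$,
\[
\sup_x|F(x)-H(x)|\le\frac1\pi\int_{-b}^b\frac{|f(t)-h(t)|}{|t|}\,dt+\frac{24\sup|H'|}{\pi b}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F(x)=\P(S\le x)$ and $H(x)=\Psi_n(x/\sqrt n)$. Then $\sup|H'|\lesssim n^{-1/2}$ and $h(t)=e^{-vt^2/2}(1-\ic wt^3/6)$. Fix $b>0$, and note that $\tau_n\sim n^{-1/2}\log n$. Since $|\psi_n(t)-h(t)|\le w^2t^6e^{-vt^2/2}$, Propositions \ref{prop:small} and \ref{prop:large} give, for large $n$,
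\begin{align*}
\int_0^b\frac{|\varphi_n-h|}{t}\,dt
&\le\int_0^\infty\frac{|\psi_n-h|}{t}\,dt+\int_0^{\tau_n}\frac{|\varphi_n-\psi_n|}{t}\,dt+\int_{\tau_n}^b\frac{|\varphi_n|+|\psi_n|}{t}\,dt\\
&\lesssim n^{-1}+\tau_n^{p-2}\log n+\big(n^{-3/5}+e^{-v\tau_n^2/2}\big)\log(b/\tau_n).
\end{align*}
This is $o(n^{-1/2})$ because $p>3$. Hence $\limsup_n\sqrt n\,\sup|F-H|\lesssim1/b$, and letting $b\to\infty$ proves \eqref{eq:edge}.

Finally, let $b_n$ be the largest integer $b\le n$ with $n(b)\le n$, or $b_n=1$ if there is none. Then $b_n\to\infty$. Since $\tau_n\le a$ for all but finitely many $n$, Proposition \ref{prop:large} gives \eqref{eq:cf} with $\delta=1/10$.
\end{proof}

\section{Proof of Proposition \ref{prop:large} without uniformity}\label{sec:nonunif}

This section is not needed in the time-homogeneous case. Uniformity was used above only for $a_0\le|t|\le b$. By compactness, it suffices to fix $t_0\ne0$ and to show that $|\varphi_n(t)|\le n^{-3/5}$ for all large $n$ and all $t$ in a fixed neighbourhood of $t_0$. Constants may now depend on $t_0$. By stationarity, we may shift time by any amount without changing $\varphi_n$ or the constant in \eqref{eq:approx}.

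\begin{lemma}\label{lem:cesaro}
We have $M^{-1}\sum_{m=1}^M|\varphi_m(t_0)|^2\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta$ be the shift on the path space of $(X_k)$. The operator $Vf=e^{\ic t_0X_1}\,f\circ\theta$ is unitary, and $\varphi_m(t_0)=\langle V^m1,1\rangle$. By Wiener's lemma, the limit in question is the sum of the squared atoms of the spectral measure of $1$. So we must show that the projection $f$ of $1$ onto any eigenspace $\ker(V-\lambda)$ vanishes. The mean ergodic theorem for $V/\lambda$ and its inverse gives, in $L^2$,
\[
f=\lim_M\frac1M\sum_{m=1}^M\lambda^{-m}e^{\ic t_0S_m}=\lim_M\frac1M\sum_{m=1}^M\lambda^{m}e^{-\ic t_0(X_0+\dots+X_{1-m})}.
\]
The first limit shows that $f^{\{1\}}=f\,e^{-\ic t_0D_{\{1\}}}$. The second shows that $f$ is a function of $(X_k)_{k\le0}$, so $f^{\{1\}}=f$. As $|f|$ is shift invariant, it is $\cE_k$-measurable for every $k$, and thus constant by the zero-one law. But $\rho(\{1\},t_0)<1$ by Lemma \ref{lem:window}(ii) with $\delta$ small, so $e^{-\ic t_0D_{\{1\}}}\neq1$ with positive probability. Hence $f=0$.
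\end{proof}

Call an interval $I$ \emph{$\zeta$-flat} if $\|e^{\ic t_0D_W}-1\|_2\le\zeta$ for all $W\subset I$. Suppose first that, for some $\zeta>0$ and $\ell$, no interval of length $\ell$ is $\zeta$-flat. Then each such interval contains a set $W$ with $\rho(W,t_0)\le1-\zeta^2/2$. Since $\|D_W\|_1\lesssim\ell$, we have $\rho(W,t)\le1-\zeta^2/4$ on a fixed neighbourhood of $t_0$, and Lemma \ref{lem:product}(ii) finishes the proof.

Otherwise there are arbitrarily long $\zeta$-flat intervals for every $\zeta>0$. Fix a large $n$, let ``flat'' mean $n^{-3}$-flat, and write $t=t_0+s$ with $|s|\le a_0$. If $|s|\ge\tau_n$, shift time so that $[1,n]$ is flat. Then $\rho(W,t)\le\rho(W,s)+n^{-3}$ for $W\subset[1,n]$, and Lemmas \ref{lem:window}(i) and \ref{lem:product}(ii) apply. For the remaining case $|s|\le\tau_n$, we resample around the two ends of the sum.

\emph{Step 1: choosing the ends.} Put
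\[
R_k=\sum_{j>k}\big(X_j-X_j^{(-\infty,k]}\big),\qquad\alpha_k=\E e^{\ic t_0R_k}.
\]
For $k<m$ we have the identity
\[
\big(D_{(k,m]}\big)^{(-\infty,k]}=\sum_{k<j\le m}(X_j-X_j^{\Z})-R_k+R_m .
\]
Keep only the terms $j\le k+u$ in $R_k$, and replace $X_j$ by $X_{j,u}$. By \eqref{eq:approx} and \eqref{eq:swap}, this changes $R_k$ by $O(u^{-2})$ in $L^1$, and the result involves only indices in $(k-u,k+u]$. With $u=\lfloor(m-k)/2\rfloor$, the approximations of $R_k$ and $R_m$ are independent. So if $(k,m]$ is flat,
\[
|\varphi_{m-k}(t_0)|^2=\E e^{\ic t_0(R_k-R_m)}+O(n^{-3})=\alpha_k\overline{\alpha_m}+O\big(n^{-3}+(m-k)^{-2}\big).
\]
Call $k$ \emph{bad} if $|\alpha_k|>1/n$. For a suitable constant $C$, any two bad points of a flat interval with $m-k\ge Cn$ thus satisfy $|\varphi_{m-k}(t_0)|^2\ge1/(2n^2)$. Taking for $k$ the first bad point, Lemma \ref{lem:cesaro} shows that a flat interval of length $M$ has $o(M)$ bad points as $M\to\infty$, with $n$ fixed. After a shift of time, we may therefore assume that $(-n,2n]$ is flat and that $|\alpha_0|,|\alpha_n|\le1/n$.

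\emph{Step 2: resampling the ends.} Now let $u=\lfloor n^{1/3}\rfloor$ and $J_k=(k-u,k+u]$ for $k\in\{0,n\}$. By \eqref{eq:swap}, with errors in $L^1$,
\begin{gather*}
Q_k:=\sum_{j>k}(X_j-X_j^{J_k})=R_k+\big(D_{(k,k+u]}\big)^{(k-u,k]}+O(u^{-2}),\\
S-S^{J_0}=Q_0+O(n^{-2}),\qquad S-S^{J_n}=D_{J_n}-Q_n .
\end{gather*}
Flatness then gives $\rho_n(J_k,t_0)\le|\alpha_k|+O(u^{-2})\lesssim u^{-2}$. To pass from $t_0$ to $t$, note that for $J=J_k$
\[
|\E_Je^{\ic tS}|\le|\E_Je^{\ic t_0S}|+|s|\,\E_J|S-\E_JS| .
\]
By the Efron--Stein inequality and \eqref{eq:swap}, $\|S-\E_JS\|_2^2\le\sum_{j\in J}\|S-S^{\{j\}}\|_2^2\lesssim u$. Hence, by \eqref{eq:CS},
\[
\rho_n(J_k,t)\lesssim u^{-2}+s^2u\lesssim n^{-2/3}\log^2n .
\]
Lemma \ref{lem:product}(i) with the two sets $J_0,J_n$ and $r=\lfloor n/3\rfloor$ now yields $|\varphi_n(t)|\lesssim n^{-2/3}\log^2n$. This is at most $n^{-3/5}$ for large $n$. \qed

\end{document}
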